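\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fI}{\mathfrak I}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[An Ax--Katz theorem for alternating codes]
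{A sharp Ax--Katz theorem for alternating matrices and the ranks of additive alternating codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Santonastaso recently proved the Cooperstein conjecture and its additive
analogue: an additive group of alternating $n\times n$ matrices over $\F_q$
with minimum rank $d$ has at most $q^{n(n-d+1)/2}$ elements. He showed that in
any larger group the number of matrices of rank less than $d$ is divisible by
the characteristic $p$.

We strengthen both statements. In the bound we replace $d$ by
$\bar d-s+1\geq d$, where $s$ is the number of nonzero ranks that occur and
$\bar d$ is their mean. We also determine, for all $q$, $n$, $d$ and $t$, the
largest power of $p$ that divides the number of matrices of rank less than $d$
in every $t$-dimensional $\F_q$-space of alternating matrices, and we prove a
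corresponding divisibility theorem for additive groups. The proof uses
$p$-adic traces of Frobenius on the local cohomology of a divided power
envelope of a Pfaffian ring. These traces are controlled by a degree bound for
functions on a conormal bundle, which we obtain from a Kronecker pencil.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\F=\F_q$ is a finite field of characteristic $p$ and $n\geq2$.
We put $m=\lfloor n/2\rfloor$ and $N=\binom n2$, and we write $\Alt_n(\F)$ for
the $N$-dimensional space of alternating $n\times n$ matrices over $\F$. For
even $d$ with $2\leq d\leq2m$, a subset $\cC\subseteq\Alt_n(\F)$ is a
\textbf{$d$-code} if the difference of any two distinct elements has rank at
least $d$. A code is \textbf{additive} if it is a subgroup of $\Alt_n(\F)$.

In his study of flats external to the rank varieties in
$\operatorname{PG}(\bigwedge^2\F^n)$, Cooperstein \cite{Cooperstein}
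conjectured that every $\F$-linear $d$-code satisfies
\begin{equation}\label{eq:cooperstein}
 |\cC|\leq q^{n(n-d+1)/2},
\end{equation}
and he constructed codes of this size. For odd $n$, the inequality is a case of
the bound of Delsarte and Goethals \cite{DG}. For even $n$, it was proved by
Cooperstein when $d\in\{4,n\}$. Gow \cite{Gow} proved it when $d=n-2$, by
combining a counting identity with the Ax--Katz theorem \cite{Ax,Katz} for the
Pfaffian. Santonastaso \cite{Santonastaso} has now proved
\eqref{eq:cooperstein} for all parameters and all additive codes. For
$X\subseteq\Alt_n(\F)$, put
\[
 \nu_r(X)=|\{A\in X:\rk A\leq2r\}|.
\]
He deduces \eqref{eq:cooperstein} from a congruence of Chevalley--Warning type:
if $W$ is additive and $|W|>q^{N-nr}$, then $p$ divides $\nu_r(W)$
\cite[Theorem~5.1]{Santonastaso}.

Since \eqref{eq:cooperstein} is attained, it cannot be improved in terms of $d$
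alone. Two questions remain. The first is how the bound depends on the whole
set of ranks of a code. Questions of this kind were studied by Gow
\cite{Gow,GowSym}, for spaces with few ranks and for spaces of symmetric forms.
The second is which power of $p$ must divide $\nu_r(W)$. For polynomial
systems, this is the step from the Chevalley--Warning theorem to the Ax--Katz
theorem.

\textbf{Our contribution.}
Our first result contains \eqref{eq:cooperstein} and improves it for every code
whose ranks are not consecutive even integers.

\begin{theorem}\label{thm:spectrum}
Let $\cC\subseteq\Alt_n(\F)$ be a nonzero additive code. Let $d_1,\ldots,d_s$
be the distinct ranks of its nonzero elements, and put
$\bar d=(d_1+\cdots+d_s)/s$. Then
\begin{equation}\label{eq:spectrum}
 |\cC|\leq q^{n(n-\bar d+s)/2}.
\end{equation}
Moreover, an additive $d$-code with more than $q^{n(n-d+1)/2-d/2}$ elements
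contains matrices of each of the ranks $d,d+2,\ldots,2m$.
\end{theorem}

Indeed, a $d$-code has $\bar d\geq d+s-1$, with equality only if its ranks are
$d,d+2,\ldots,d+2s-2$. Theorem~\ref{thm:refined} gives a finer bound. For
example, let $n=2m\geq8$ and let the ranks be $n$, $n-2$ and $n-6$. The
exponent in \eqref{eq:cooperstein} is $7m$. We obtain $17m/3$ for additive
codes and $5m+2$ for $\F$-linear codes.

Our second result answers the second question for $\F$-linear spaces. To cover
additive groups as well, we fix a subfield $\F'\subseteq\F$ of order $q_0$ and
write $q=q_0^e$. We use the notation $x_+=\max\{x,0\}$.

\begin{theorem}\label{thm:axkatz}
Let $1\leq r\leq m-1$ and $B=N-nr$. For $0\leq t\leq eN$, put
\begin{equation}\label{eq:mu}
 \mu(t)=\min_{h,b}\Bigl\{eh(h+1)+b(m-r+h)+\bigl(t-e(B+hn)-bm\bigr)_+\Bigr\}.
\end{equation}
The minimum is taken over the integers $0\leq h\leq r$ and $0\leq b\leq e$,
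with $b=0$ if $n$ is odd.
\begin{enumerate}
\item[(a)] For every $\F'$-affine subspace $X\subseteq\Alt_n(\F)$ of dimension
$t$, the number $\nu_r(X)$ is divisible by $q_0^{\mu(t)}$.
\item[(b)] Suppose that $\F'=\F$, or that $n$ is odd, or more generally that
the minimum in \eqref{eq:mu} is attained with $b\in\{0,e\}$. Then there is an
$\F'$-linear subspace $W$ of dimension $t$ such that $\nu_r(W)$ is not
divisible by $p\,q_0^{\mu(t)}$.
\end{enumerate}
\end{theorem}

We have $\mu(t)\geq1$ exactly when $t>eB$. Thus the first nontrivial case of
(a), with $\F'=\F_p$, is Santonastaso's congruence. Taking $\F'=\F$, $r=m-1$
and $j=2h+b+1$, we obtain the exact form of Ax's theorem for the Pfaffian.

\begin{corollary}\label{cor:pfaffian}
Let $n=2m\geq4$ and $0\leq t\leq N$. The largest power of $p$ that divides the
number of singular matrices in every $t$-dimensional $\F$-subspace of
$\Alt_n(\F)$ is $q^\mu$, where
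\[
 \mu=\min_{1\leq j\leq n}\bigl\{\lfloor j^2/4\rfloor+(t-jm)_+\bigr\}.
\]
\end{corollary}

For odd $n$, both theorems follow by elementary arguments from the moment
identities and the codes of Delsarte and Goethals, and we include this case for
completeness. For even $n$ those identities do not suffice. For instance, let
$2\leq 2i\leq m$ and $t=(2i-1)m+i$ in Corollary~\ref{cor:pfaffian}. Ax's
theorem gives the exponent $2i-1$, the moment identities give $i^2-i$, and the
true exponent is $i^2$. The new ingredient in both theorems is
Proposition~\ref{prop:moments}. What we leave open is stated in
Remark~\ref{rem:open}.

The proof proceeds as follows. In Section~\ref{sec:prelim} we express
$\nu_r(W)$ through the binomial moments $M_i(W)$ of the rank distribution. In
Section~\ref{sec:degree} we bound the degrees of the functions on the conormal
bundle of the variety of matrices of rank $2r$. In Section~\ref{sec:trace} we
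turn such a bound into a $p$-adic weight function on the matrices of rank at
most $2r$, whose sums over large subspaces are divisible by high powers of
$q_0$. We never compute this function at the singular points of the variety.
Instead, we use all linear forms as coordinates, which makes the function
invariant under $\GL_n(\F)$. In Section~\ref{sec:bounds} we sum it over the
codes attaining \eqref{eq:cooperstein}. This identifies it with a binomial
weight to the precision that we need. The same codes and their duals show that
the exponents are optimal.

Counting points by Frobenius traces on coherent cohomology goes back to Fulton
\cite{Fulton}; see also \cite{Taelman}. Its application to Pfaffian rings,
modulo $p$, is due to \cite{Santonastaso}. Our $p$-adic traces are in the
spirit of Dwork \cite{Dwork}, and their estimation by divided powers follows
Mazur \cite{Mazur}. Over $\mathbb C$, related computations appear in the work
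of Borisov and Libgober \cite{BL} and Han \cite{Han} on stringy invariants of
linear sections of Pfaffian varieties, and in that of Perlman \cite{Perlman} on
Pfaffian thickenings. We do not use these results, since we need statements
valid in every positive characteristic.

\section{Preliminaries}\label{sec:prelim}

We keep the subfield $\F'$ and write $q_0=p^f$. Let $\cO$ be the ring of Witt
vectors of $\F'$, and let $K=\cO[1/p]$. We denote by $v$ the $p$-adic valuation
normalized by $v(q_0)=1$, so that $v(q)=e$.

\subsection{Binomial moments of the rank distribution}

The symbol $\gb ki$ denotes the Gaussian binomial coefficient with base $q^2$.
For $A\in\Alt_n(\F)$, $X\subseteq\Alt_n(\F)$ and $0\leq i\leq m$, put
\[
 k(A)=m-\tfrac12\rk A,\qquad
 \chi_i(A)=\gb{k(A)}i,\qquad
 M_i(X)=\sum_{A\in X}\chi_i(A).
\]
The integer $\chi_i(A)$ is $0$ if $k(A)<i$, is $1$ if $k(A)=i$, and is
congruent to $1$ modulo $q$ if $k(A)>i$.

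\begin{lemma}\label{lem:inversion}
For $0\leq r\leq m-1$ and $X\subseteq\Alt_n(\F)$,
\begin{equation}\label{eq:inversion}
 \nu_r(X)=\sum_{h=0}^r(-1)^hq^{h(h+1)}\gb{m-r+h-1}{h}M_{m-r+h}(X).
\end{equation}
\end{lemma}

\begin{proof}
By Gaussian binomial inversion, the indicator function of $k(A)=j$ is
$\sum_{u\geq0}(-1)^uq^{u(u-1)}\gb{j+u}u\chi_{j+u}$. Sum over $j\geq m-r$. For
$i=m-r+h$, the coefficient of $\chi_i$ is
\[
 \sum_{u=0}^h(-1)^uq^{u(u-1)}\gb iu=(-1)^hq^{h(h+1)}\gb{i-1}h,
\]
by Pascal's rule and induction on $h$.
\end{proof}

For an additive subgroup $W$, let $W^\perp$ be its annihilator under the
pairing $(A,A')\mapsto\Tr_{\F/\F_p}(\sum_{j<l}A_{jl}A'_{jl})$. The MacWilliams
identities of Delsarte and Goethals \cite{DG}, written for binomial moments,
state that
\begin{equation}\label{eq:macwilliams}
 M_i(W)=|W|\,q^{-iN/m}M_{m-i}(W^\perp)\qquad(0\leq i\leq m).
\end{equation}
Here $N/m=n-1$ for even $n$, and $N/m=n$ for odd $n$. In particular, an
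$\F'$-subspace $W$ of dimension $t$ satisfies
\begin{equation}\label{eq:DG}
 v(M_i(W))\geq t-eiN/m.
\end{equation}

Put $B_i=N-n(m-i)$. Then
\begin{equation}\label{eq:Bi}
 B_i-iN/m=\begin{cases}0,&n\text{ odd},\\-(m-i),&n\text{ even}.\end{cases}
\end{equation}
The bound \eqref{eq:cooperstein} is attained by $\F$-linear codes; see
\cite[Theorem~7]{DG}, \cite[Theorem~4.1 and Remark~4.2]{Cooperstein} and
\cite[Section~5.2]{Santonastaso}. So for $1\leq i\leq m$ we may fix an
$\F$-subspace $\cC_i$ with
\[
 \dim_\F\cC_i=B_i,\qquad k(A)<i\ \text{ for all }0\neq A\in\cC_i.
\]
It satisfies
\begin{equation}\label{eq:code-moments}
 M_l(\cC_i)=\gb ml\equiv1\pmod q\qquad(i\leq l\leq m).
\end{equation}

\subsection{Pfaffian rings and local cohomology}\label{subsec:rings}

Let $1\leq r\leq m-1$. For a commutative ring $V$, let $R_{n,r}(V)$ be the
polynomial ring over $V$ in the entries of a generic alternating $n\times n$
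matrix, modulo the Pfaffians of order $2r+2$. We use the following facts.
\begin{enumerate}
\item[(P1)] The ring $R_{n,r}(V)$ is a free $V$-module \cite{DP}.
\item[(P2)] Over a field, it is a Gorenstein domain \cite{KL} with
$a$-invariant $-nr$ \cite[Corollary~1.7]{BH92}.
\item[(P3)] Over a perfect field of characteristic $p$, it is $F$-rational
\cite{Baetica}; see also \cite[Section~1]{HJPS}. Being Gorenstein, it is
therefore Frobenius split.
\end{enumerate}

We write $H^j(-)$ for local cohomology with respect to the ideal generated by
the variables of a polynomial ring, and we compute it by the \v Cech complex.
Let $R$ be a standard graded Gorenstein algebra of dimension $\delta$ over a
field. Its canonical module is $\omega_R=R(a(R))$. For a finitely generated
graded $R$-module $Q$, local duality says that $H^\delta(Q)_{-j}$ is dual to
the finite-dimensional space $\Hom_R(Q,\omega_R)_j$. The component
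$H^\delta(R)_{a(R)}$ is one-dimensional and lies in every nonzero graded
submodule of $H^\delta(R)$. For these facts see \cite[Chapter~3]{BH}. In
characteristic $p$, the ring $R$ is \textbf{$F$-injective} if Frobenius acts
injectively on $H^\delta(R)$. This holds if $R$ is Frobenius split.

We denote by $\Gamma^a_R(Q)$ the $a$th divided power of an $R$-module $Q$; see
\cite[Appendix~A]{BO}. Its formation commutes with base change. If $Q$ is free
of finite rank, the dual of $\Gamma^a_R(Q)$ is the module of homogeneous
polynomials of degree $a$ on $Q$.

\subsection{Traces of compact operators}\label{subsec:traces}

We consider $\cO$-modules $P$ such that $P/p^cP$ is free over $\cO/p^c\cO$ for
every $c\geq1$. An additive map $u:P\to P'$ between such modules is
\textbf{compact} if the image of $P$ in $P'/p^cP'$ is finite for every $c$. If
$u$ is compact and $\cO$-linear, its matrix modulo $p^c$ has finitely many
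nonzero rows. When $P=P'$, the traces of these matrices define an element
$\tr(u\mid P)\in\cO$. The usual computation gives $\tr(uu')=\tr(u'u)$ for
$\cO$-linear maps $u:P\to P'$ and $u':P'\to P$ with $u$ compact. It also shows
that the trace does not depend on the bases. Compare \cite{Serre}.

\section{A degree bound for a Pfaffian ring}\label{sec:degree}

In this section $n=2m$ is even, $1\leq r\leq m-1$ and $i=m-r$.

\subsection{Restriction of scalars}

Regard $E=\Alt_n(\F)$ as a vector space over $\F'$, and let $\F'[E]$ be the
symmetric algebra of its dual. The group $\GL_n(\F)$ acts on $E$ by congruence.

\begin{proposition}\label{prop:ring}
There is a $\GL_n(\F)$-stable homogeneous ideal of $\F'[E]$, with zero set
$\{A\in E:\rk A\leq2r\}$, whose quotient ring $R$ has the following properties.
\begin{enumerate}
\item[(a)] $R\otimes_{\F'}\F\cong R_{n,r}(\F)^{\otimes e}$ as graded
$\F$-algebras.
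\item[(b)] $R=\widetilde R/p\widetilde R$ for a standard graded $\cO$-algebra
$\widetilde R$ without $p$-torsion.
\item[(c)] $R$ is Gorenstein and $F$-injective, and $\omega_R=R(-enr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The ring $\cO_\F$ of Witt vectors of $\F$ is an unramified Galois extension of
$\cO$. Choose a basis $\beta_1,\ldots,\beta_e$ of it over $\cO$. Substitute
$x_{jl}=\sum_\alpha\beta_\alpha y_{jl\alpha}$ in the generic alternating
matrix, and write each Pfaffian of order $2r+2$ as
$\sum_\alpha\beta_\alpha P_\alpha$ with $P_\alpha\in\cO[y]$. Let $\widetilde R$
be the quotient of $\cO[y]$ by all the $P_\alpha$, and put
$R=\widetilde R/p\widetilde R$. The zero set is as stated.

The matrix of Galois conjugates of the $\beta_\alpha$ is invertible over
$\cO_\F$. Hence the conjugates of the $x_{jl}$ are coordinates on $\cO_\F[y]$,
and the extended ideal is generated by the conjugates of the Pfaffians. Thus
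$\widetilde R\otimes_\cO\cO_\F\cong R_{n,r}(\cO_\F)^{\otimes e}$. This proves
(a), and (b) follows from (P1). An element of $\GL_n(\F)$ acts on the $e$
factors in (a) through its conjugates, so the ideal is stable.

By (P2) and (P3), the ring in (a) is Gorenstein and Frobenius split, with
$a$-invariant $-enr$. The Gorenstein property and the $a$-invariant are not
changed by a finite field extension. Finally, $H^\delta(R)$ embeds in
$H^\delta(R\otimes\F)$ compatibly with Frobenius, where $\delta=\dim R$. This
proves (c).
\end{proof}

\subsection{Functions on the conormal bundle}

Let $\Fbar$ be an algebraic closure of $\F$, and let $U\subseteq\Alt_n(\Fbar)$
be the variety of matrices of rank exactly $2r$. Locally, $U$ is defined by the
vanishing of a Schur complement. So it is smooth, and its tangent space at $A$
consists of the forms vanishing on $\ker A\times\ker A$. Its conormal bundle is
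therefore
\[
 Y=\bigl\{(A,\xi):A\in U,\ \xi\in\textstyle\bigwedge^2\ker A\bigr\}.
\]

\begin{lemma}\label{lem:pencil}
Let $\theta$ be a nonzero regular function on $Y$ that is homogeneous of degree
$-l$ in $A$ and of degree $a$ in $\xi$. Then $l\leq r\lfloor a/i\rfloor$.
\end{lemma}

\begin{proof}
Choose $A\in U$ with $\theta(A,\cdot)\neq0$, and a basis $w_1,\ldots,w_{2i}$ of
$\ker A$. Write $\xi=\sum_{\alpha<\beta}\xi_{\alpha\beta}\,w_\alpha\wedge
w_\beta$, and fix a monomial in the $\xi_{\alpha\beta}$ that occurs in
$\theta(A,\xi)$. It involves $2a$ indices, counted with multiplicity. So one of
the $2i$ indices occurs $b\leq\lfloor a/i\rfloor$ times. We may assume that
this index is $1$.

Put $u_0=w_1$. Choose a basis $u_1,u_1',\ldots,u_r,u_r'$ of a complement of
$\ker A$ that is symplectic for $A$. Define a pencil of alternating forms
$A_{y,z}$ by
\[
 A_{y,z}(u_j,u_j')=y,\qquad A_{y,z}(u_{j-1},u_j')=-z\qquad(1\leq j\leq r),
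\]
all other pairs of basis vectors being orthogonal. Then $A_{1,0}=A$. For every
$(y,z)\neq(0,0)$, the form $A_{y,z}$ has rank $2r$, and its kernel is spanned
by
\[
 w_1(y,z)=\sum_{j=0}^ry^{r-j}z^ju_j
 \qquad\text{and}\qquad
 w_\alpha(y,z)=w_\alpha\quad(2\leq\alpha\leq2i).
\]
The function
\[
 \theta\Bigl(A_{y,z},\ \sum_{\alpha<\beta}\xi_{\alpha\beta}\,
 w_\alpha(y,z)\wedge w_\beta(y,z)\Bigr)
\]
is regular outside the set $y=z=0$, which has codimension two. Hence it is a
polynomial in $y$, $z$ and the $\xi_{\alpha\beta}$. The coefficient of the
chosen monomial is a polynomial in $y,z$ that is homogeneous of degree $rb-l$
and does not vanish at $(1,0)$. Therefore $l\leq rb$.
\end{proof}

\begin{proposition}\label{prop:vanishing}
Let $R$ be the ring of Proposition~\ref{prop:ring}. Write $R=S/I$, where $S$ is
any standard graded polynomial ring over $\F'$ and $I$ is homogeneous. Then,
for every $a\geq0$,
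\[
 \Hom_R\bigl(\Gamma_R^a(I/I^2),\omega_R\bigr)_j=0
 \qquad\text{for }j<enr-a-r\lfloor a/i\rfloor.
\]
\end{proposition}

\begin{proof}
We may extend scalars to $\Fbar$. Then $R$ is a domain. After a linear change
of coordinates, $I$ is the ideal of the closure of $U^e\times\{0\}$ in
$\Alt_n(\Fbar)^e\times\Fbar^{\,c}$, for some $c\geq0$. The conormal bundle of
$U^e\times\{0\}$ is $Y^e\times\Fbar^{\,c}$.

A nonzero element of degree $j$ in the module above is a nonzero homomorphism
$\Gamma^a_R(I/I^2)\to R$ of degree $-l$, where $l=enr-j$. Since $R$ is a
domain, its restriction to $U^e$ is nonzero. It thus defines a nonzero regular
function $\theta(A,\xi)$ on $Y^e\times\Fbar^{\,c}$, of degree $a$ in the
conormal vector $\xi$.

Every conormal vector at $A$ is the differential $dg_A$ of a homogeneous
$g\in I$. Indeed, generators of $I$ can be brought to a common degree by
multiplying them by powers of a linear form that does not vanish at $A$. If
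$\deg g=u$, then $dg_A$ has degree $u-1$ in $A$, and $\theta(A,dg_A)$ has
degree $au-l$. Hence $\theta$ has degree $a-l$ in $A$.

Decompose $\theta$ under the torus that scales the $e$ components of $A$ and
the corresponding $e$ components of $\xi$ separately. Take a nonzero component,
of degrees $(-l_\alpha,a_\alpha)$ on the $\alpha$th copy of $Y$. Then
$\sum_\alpha l_\alpha=l-a$ and $\sum_\alpha a_\alpha\leq a$. Fixing the other
variables and applying Lemma~\ref{lem:pencil} gives
$l_\alpha\leq r\lfloor a_\alpha/i\rfloor$. Summing, we obtain
$l\leq a+r\lfloor a/i\rfloor$, as required.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic traces and a counting criterion}
\label{sec:trace}

In this section $E$ is any finite-dimensional $\F'$-vector space, and $G$ is a
subgroup of $\GL(E)$. Let $R$ be the quotient of $\F'[E]$ by a proper
$G$-stable homogeneous ideal, with zero set $Z\subseteq E$, and put
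$\delta=\dim R$. We assume that $R$ is Gorenstein and $F$-injective. We also
assume that $R=\widetilde R/p\widetilde R$ for a standard graded $\cO$-algebra
$\widetilde R$ without $p$-torsion.

We take one variable of degree one for \emph{every} linear form on $E$:
\[
 \widetilde S=\cO[x_\ell:\ell\in E^*],\qquad S=\widetilde S/p\widetilde S.
\]
Let $I$ be the kernel of the map $S\to R$ given by $x_\ell\mapsto\ell$, and let
$\fI\subseteq\widetilde S$ be its inverse image. The $G$-equivariant embedding
$A\mapsto(\ell(A))_\ell$ identifies $Z$ with the zero set of $I$ in
$(\F')^{E^*}$. Let $\varphi$ be the ring endomorphism of
$\widetilde S[1/p]$ that acts on $\cO$ as the Witt vector Frobenius and sends
$x_\ell$ to $x_\ell^p$. The group $G$ permutes the variables. It therefore
commutes with $\varphi$, and it preserves $\fI$.

\subsection{Divided powers}

Write $\gamma_u(g)=g^u/u!$, and consider the graded ring
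\[
 D=\widetilde S[\gamma_u(g):g\in\fI,\ u\geq1]\subseteq\widetilde S[1/p].
\]
It is stable under $G$. It is also stable under $\varphi$, because
$\varphi(g)\equiv g^p\pmod p$ implies $\varphi(\fI)\subseteq\fI$.

Lift $S\to R$ to a graded surjection $\widetilde S\to\widetilde R$, with kernel
$\widetilde I$. No compatibility with $G$ or $\varphi$ is required. We have
$\fI=\widetilde I+p\widetilde S$, and $\widetilde I/p\widetilde I=I$ because
$\widetilde R$ has no $p$-torsion. Since $\gamma_u(p)\in\cO$, the
$\gamma_u(g)$ with $g\in\widetilde I$ already generate $D$ over
$\widetilde S$. Let $J^{[a]}$ be the $\widetilde S$-span of the products
\[
 \gamma_{u_1}(g_1)\cdots\gamma_{u_k}(g_k),\qquad
 g_1,\ldots,g_k\in\widetilde I,\quad u_1+\cdots+u_k\geq a.
\]
This is a homogeneous ideal of $D$, and $J^{[0]}=D$. The map
$\widetilde S[1/p]\to\widetilde R[1/p]$ induces
$D/J^{[1]}\cong\widetilde R$.

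Put $\overline D=D/pD$, and let $\overline J^{[a]}$ be the image of $J^{[a]}$
in it. The universal property of divided powers gives a surjection
$\Gamma^a_{\widetilde S}(\widetilde I)\to J^{[a]}/J^{[a+1]}$, whose target is
killed by $\widetilde I$. Reducing modulo $\fI$, we obtain a graded surjection
\begin{equation}\label{eq:gamma}
 \Gamma^a_R(I/I^2)\longrightarrow\overline J^{[a]}/\overline J^{[a+1]}.
\end{equation}

Define
\[
 \cN^a=\{y\in D:\varphi(y)\in p^aD\}.
\]
These are homogeneous ideals, with $p\in\cN^1$ and
$\cN^a\cN^b\subseteq\cN^{a+b}$. The next lemma is a form of the known
comparison between the divided power filtration and the Nygaard filtration; see
\cite{Mazur} and \cite[Section~8]{BMS}. We include a proof, valid for every
$p$.

\begin{lemma}\label{lem:mazur}
We have $\varphi(y)\equiv y^p\pmod{pD}$ for all $y\in D$. Moreover,
$J^{[a]}\subseteq\cN^a+pD$ for all $a\geq0$.
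\end{lemma}

\begin{proof}
Let $g\in\widetilde I$. Since $g^p=p!\,\gamma_p(g)$, we can write
$\varphi(g)=pg'$ with $g'\in D$. For $u\geq1$, both
\[
 \varphi(\gamma_u(g))=\frac{p^u}{u!}(g')^u
 \qquad\text{and}\qquad
 \gamma_u(g)^p=\frac{(pu)!}{(u!)^p}\gamma_{pu}(g)
\]
lie in $pD$. So the first assertion holds on ring generators of $D$, and hence
on $D$.

Put $g_0=g$ and $g_{k+1}=g_k^p/p$. If $u=\sum_ku_kp^k$ is the base $p$
expansion of $u$, then $\gamma_u(g)$ is a unit of $\mathbb Z_p$ times
$\prod_kg_k^{u_k}$, by Legendre's formula. It therefore suffices to find
$\zeta_k\in\cN^{p^k}$ with $\zeta_k\equiv g_k\pmod{pD}$. Take $\zeta_0=g$.
Given $\zeta_k$, write $\varphi(\zeta_k)=p^{p^k}y$ with $y\in D$, and set
\[
 \zeta_{k+1}=\zeta_k^p/p-p^{p^{k+1}-1}y.
\]
Since $\zeta_k^p\equiv g_k^p\pmod{p^2D}$, we have $\zeta_{k+1}\in g_{k+1}+pD$.
By the first assertion,
\[
 \varphi(\zeta_{k+1})=p^{p^{k+1}-1}\bigl(y^p-\varphi(y)\bigr)
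 \in p^{p^{k+1}}D.\qedhere
\]
\end{proof}

\subsection{Frobenius on local cohomology}

Put $\Lambda=\widetilde S[1/p]/D$. For $g\in\fI$ we have $g^u\in u!\,D$. Hence
every element of $\Lambda$ or of $\overline D$ is killed by a power of $\fI$.
On modules with this property, $H^{\delta+1}$ vanishes by Grothendieck's
theorem, so $H^\delta$ is right exact. Put $H=H^\delta(\Lambda)$. The exact
sequence
\[
 0\longrightarrow\overline D\xrightarrow{1/p}\Lambda\xrightarrow{\ p\ }\Lambda
 \longrightarrow0
\]
shows that $H$ is $p$-divisible and that $H^\delta(\overline D)$ maps onto the
$p$-torsion submodule $H[p]$. Each graded component of $H$ is a divisible
torsion $\cO$-module, and hence a direct sum of copies of $K/\cO$. Define
\[
 T_j=\varprojlim_c H_{-j}[p^c],\qquad
 T=\bigoplus_{j\in\mathbb Z}T_j,\qquad
 \overline T=T/pT=H[p],
\]
where the transition maps are multiplication by $p$. Note that $T_j$ is the
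component of degree $-j$. The module $T_j/p^cT_j=H_{-j}[p^c]$ is free over
$\cO/p^c\cO$, so Section~\ref{subsec:traces} applies to $T_j$.

The ring $D$, the group $G$ and the map $\varphi$ act on the \v Cech complex of
$\Lambda$, and hence on $T$. The map $\varphi$ commutes with $G$, sends $T_j$
into $T_{pj}$, and satisfies $\varphi(y\eta)=\varphi(y)\varphi(\eta)$ for
$y\in D$ and $\eta\in T$.

\begin{proposition}\label{prop:frobenius}
Let $j\in\mathbb Z$ and $c\geq1$.
\begin{enumerate}
\item[(a)] The map $\varphi:T_j\to T_{pj}$ is compact.
\item[(b)] If $\Hom_R(\Gamma^a_R(I/I^2),\omega_R)_j=0$ for $0\leq a<c$, then
$\varphi(T_j)\subseteq p^cT_{pj}$.
\item[(c)] The map $\varphi$ kills $J^{[1]}\overline T$. There is a graded
$R$-linear isomorphism $\overline T/J^{[1]}\overline T\cong H^\delta(R)$ under
which $\varphi$ becomes Frobenius.
\end{enumerate}
\end{proposition}

\begin{proof}
The functor $H^\delta$ is right exact on $\overline D$-modules and commutes
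with direct sums. So $J^{[a]}\overline T$ is the image of
$H^\delta(\overline J^{[a]})$ in $\overline T$. By \eqref{eq:gamma}, the module
$J^{[a]}\overline T/J^{[a+1]}\overline T$ is a quotient of
$H^\delta(\Gamma^a_R(I/I^2))$. By local duality, the component of degree $-j$
of $\overline T/J^{[c]}\overline T$ is therefore finite. It is zero under the
hypothesis of (b).

Put $Q=T_j/(T_j\cap\cN^cT)$. By Lemma~\ref{lem:mazur}, $Q/pQ$ is a quotient of
that component. Since $p^c$ kills $Q$, it follows that $Q$ is finite, and that
$Q=0$ under the hypothesis of (b). Modulo $p^c$, the map $\varphi$ on $T_j$
factors through $Q$. This proves (a) and (b).

Lemma~\ref{lem:mazur} also shows that $\varphi$ kills $J^{[1]}\overline T$, and
that the natural surjection $H^\delta(R)\to\overline T/J^{[1]}\overline T$
carries Frobenius to $\varphi$. It remains to prove that this surjection is
injective. Put $\Lambda'=\widetilde R[1/p]/\widetilde R$. This module is a
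union of iterated extensions of copies of the Cohen--Macaulay ring $R$. Hence
$H^{\delta-1}(\Lambda')=0$, and the map $H^\delta(R)\to H^\delta(\Lambda')$
induced by $1/p$ is injective. The composites
$\overline D\to\Lambda\to\Lambda'$ and $\overline D\to R\to\Lambda'$ are equal.
So every element of $H^\delta(\overline D)$ that vanishes in $\overline T$ also
vanishes in $H^\delta(R)$. Thus $H^\delta(\overline D)\to H^\delta(R)$ factors
through $\overline T/J^{[1]}\overline T$, which gives the inverse map.
\end{proof}

\subsection{The counting criterion}

\begin{theorem}\label{thm:criterion}
There is a $G$-invariant function $w:E\to\cO$ that vanishes outside $Z$, is not
identically zero modulo $p$, and has the following property. If $c\geq1$ and
\begin{equation}\label{eq:hypothesis}
 \Hom_R\bigl(\Gamma^a_R(I/I^2),\omega_R\bigr)_j=0
 \qquad(0\leq a<c,\ 0\leq j\leq\kappa),
\end{equation}
then every $\F'$-subspace $W\subseteq E$ of codimension $\kappa$ satisfies
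\[
 \sum_{A\in W}w(A)\equiv0\pmod{q_0^c}.
\]
\end{theorem}

\begin{proof}
The map $\Phi=\varphi^f$ is $\cO$-linear, and
$\Phi x_\ell=x_\ell^{q_0}\Phi$ on $T$. Define an $\cO$-linear form $\tau$ on
$\widetilde S$ as follows. If $g$ is homogeneous of degree $j(q_0-1)$, then
$g\Phi$ is a compact endomorphism of $T_j$, and we put
\[
 \tau(g)=\tr(g\Phi\mid T_j).
\]
If $g$ is homogeneous of degree not divisible by $q_0-1$, we put $\tau(g)=0$.
Since $G$ commutes with $\Phi$, the form $\tau$ is $G$-invariant.

Let $g$ be homogeneous. If $\deg g+1=j(q_0-1)$, then
\[
 \tau(x_\ell^{q_0}g)=\tr(g\Phi x_\ell\mid T_{j+1})
 =\tr(x_\ell g\Phi\mid T_j)=\tau(x_\ell g).
\]
For all other degrees, both $\tau(x_\ell^{q_0}g)$ and $\tau(x_\ell g)$ are
zero. So $\tau$ factors through
$\widetilde S/(x_\ell^{q_0}-x_\ell:\ell\in E^*)$. Evaluation at the
Teichm\"uller lifts $[z]$ identifies this ring with the ring of $\cO$-valued
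functions on $(\F')^{E^*}$. Hence there is a unique function $w$ on
$(\F')^{E^*}$ such that
\[
 \tau(g)=\sum_zw(z)\,g([z])\qquad(g\in\widetilde S),
\]
and this function is $G$-invariant.

Suppose that $z\notin Z$. Choose $g\in\fI$ such that $g([z])$ is a unit, and
choose $g'\in\widetilde S$ representing the indicator function of $z$. For each
$k$ we have $g^u\in p^kD$ when $u$ is large. Then
$w(z)g([z])^u=\tau(g^ug')\equiv0\pmod{p^k}$. Hence $w(z)=0$. We may therefore
regard $w$ as a function on $E$ supported on $Z$.

Next, let $\eta$ span $H^\delta(R)_{a(R)}$. By $F$-injectivity, the image of
$\eta$ under the $f$th power of Frobenius is nonzero. So its product with some
homogeneous $g\in\widetilde S$ equals $\eta$. By
Proposition~\ref{prop:frobenius}(c), we have $\tau(g)\equiv1\pmod p$. Thus $w$
is not identically zero modulo $p$.

Finally, let $W$ be the common kernel of $\ell_1,\ldots,\ell_\kappa$. For
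$L\subseteq\{\ell_1,\ldots,\ell_\kappa\}$, put $x_L=\prod_{\ell\in L}x_\ell$.
Then
\[
 \sum_{A\in W}w(A)
 =\tau\Bigl(\prod_{\alpha=1}^\kappa\bigl(1-x_{\ell_\alpha}^{q_0-1}\bigr)\Bigr)
 =\sum_L(-1)^{|L|}\tr\bigl(x_L^{q_0-1}\Phi\mid T_{|L|}\bigr).
\]
We have $x_L^{q_0-1}\Phi=(x_L^{p-1}\varphi)^f$. By \eqref{eq:hypothesis} and
Proposition~\ref{prop:frobenius}(b), the map $x_L^{p-1}\varphi$ sends $T_{|L|}$
into $p^cT_{|L|}$. So each trace is divisible by $p^{cf}=q_0^c$.
\end{proof}

\section{Bounds and extremal subspaces for alternating codes}\label{sec:bounds}

We first prove the divisibility of the binomial moments. We then deduce the
bounds for codes, and finally we show that the exponents are optimal.

\subsection{Divisibility}

\begin{proposition}\label{prop:moments}
Let $n=2m$, $1\leq i\leq m-1$ and $0\leq a<ei$. Let $W\subseteq\Alt_n(\F)$ be
an $\F'$-subspace whose dimension $t$ satisfies
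\begin{equation}\label{eq:excess}
 t-eB_i>a+(m-i)\lfloor a/i\rfloor.
\end{equation}
Then $q_0^{a+1}$ divides $M_i(W)$.
\end{proposition}

\begin{proof}
Put $r=m-i$. Apply Theorem~\ref{thm:criterion} to the ring of
Proposition~\ref{prop:ring}, with $G=\GL_n(\F)$, and write
$w(X)=\sum_{A\in X}w(A)$. The codimension of $W$ is $\kappa=enr-(t-eB_i)$. The
right side of \eqref{eq:excess} increases with $a$. So
Proposition~\ref{prop:vanishing} gives \eqref{eq:hypothesis} with $c=a+1$, and
\begin{equation}\label{eq:wW}
 w(W)\equiv0\pmod{q_0^{a+1}}.
\end{equation}

Alternating matrices of the same rank are congruent. Hence $w(A)$ depends only
on $k(A)$, and it vanishes when $k(A)<i$. By unitriangularity we can write
\[
 w=\sum_{u=i}^mc_u\chi_u,\qquad c_u\in\cO.
\]
We claim that $q^i$ divides $c_l$ for $i<l\leq m$.

The code $\cC_l$ satisfies \eqref{eq:excess} with $ei-1$ in place of $a$,
because $e(B_l-B_i)\geq en$. So \eqref{eq:wW}, applied to $\cC_l$, gives
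\[
 \sum_{u=i}^mc_uM_u(\cC_l)\equiv0\pmod{q^i}.
\]
For $u<l$ we have $B_l-u(n-1)\geq m+l-1\geq i$. So $q^i$ divides $M_u(\cC_l)$,
by \eqref{eq:DG}. By \eqref{eq:code-moments}, $M_l(\cC_l)$ is a unit of $\cO$.
The claim follows by descending induction on $l$.

Thus $w\equiv c_i\chi_i\pmod{q^i}$. Since $w$ is nonzero modulo $p$, the
coefficient $c_i$ is a unit. As $q_0^{a+1}$ divides $q^i$, the proposition
follows from \eqref{eq:wW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axkatz}(a)]
Let $W$ be an $\F'$-subspace of dimension $t$. We show that, for
$1\leq i\leq m$,
\begin{equation}\label{eq:moment-bound}
 v(M_i(W))\geq\min_b\bigl\{bi+(t-eB_i-bm)_+\bigr\},
\end{equation}
where $b$ has the same range as in \eqref{eq:mu}. For $i=m$ the right side is
zero. For odd $n$ the inequality follows from \eqref{eq:DG} and \eqref{eq:Bi}.

Let $n$ be even and $i<m$. Put $x=t-eB_i$ and $a=\lfloor v(M_i(W))\rfloor$.
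Note that
\[
 bi+(x-bm)_+=\max\{bi,\ x-b(m-i)\}.
\]
If $a\geq ei$, then this number is at most $a$ for $b=e$, by \eqref{eq:DG} and
\eqref{eq:Bi}. If $a<ei$, put $b=\lfloor a/i\rfloor$. Since $q_0^{a+1}$ does
not divide $M_i(W)$, Proposition~\ref{prop:moments} gives $x\leq a+b(m-i)$. So
the number is again at most $a$. This proves \eqref{eq:moment-bound}.

Since $B_{m-r+h}=B+hn$, Lemma~\ref{lem:inversion} and \eqref{eq:moment-bound}
give $v(\nu_r(W))\geq\mu(t)$. If $X=A+W$ with $A\notin W$, then
\begin{equation}\label{eq:coset}
 \nu_r(W+\F'A)=\nu_r(W)+(q_0-1)\nu_r(X).
\end{equation}
As $\mu$ is nondecreasing, it follows that $v(\nu_r(X))\geq\mu(t)$.
\end{proof}

\subsection{The upper bound for codes}

We combine Proposition~\ref{prop:moments} with the annihilator polynomial of
the set of ranks, in the manner of Delsarte and Goethals.

\begin{theorem}\label{thm:refined}
Let $s\geq1$, let $0\leq k_1<\cdots<k_s\leq m-1$ be integers, and put
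\[
 \Delta=2\sum_{l=1}^s(k_l-l+1)\geq0.
\]
Let $W\subseteq\Alt_n(\F)$ be an $\F'$-subspace of dimension $t$ such that
$k(A)\in\{k_1,\ldots,k_s\}$ for all $0\neq A\in W$. Then
\[
 t\leq\begin{cases}
 e(B_s+\Delta),&n\text{ odd},\\
 e(B_s+\Delta)+(m-s)\min\{e,\lfloor e\Delta/s\rfloor\},&n\text{ even}.
 \end{cases}
\]
\end{theorem}

\begin{proof}
Since $B_m=N$, we may assume that $s<m$. Put
$\Pi(y)=\prod_{l=1}^s(y-q^{2k_l})$. This polynomial is an integer combination
of the polynomials $\prod_{u=0}^{l-1}(y-q^{2u})$ with $0\leq l\leq s$. At
$y=q^{2k(A)}$, the $l$th of these takes the value
$q^{l(l-1)}\chi_l(A)\prod_{u=1}^l(q^{2u}-1)$. Sum $\Pi(q^{2k(A)})$ over
$A\in W$. Only $A=0$ contributes, so
\begin{equation}\label{eq:annihilator}
 \Pi(q^{2m})=\sum_{l=0}^sc_l\,q^{l(l-1)}M_l(W)
 \qquad\text{for some }c_l\in\mathbb Z.
\end{equation}
The left side has valuation $2e\sum_lk_l=e(s(s-1)+\Delta)$.

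Suppose that the asserted bound fails. Then $v(M_s(W))>e\Delta$. If $n$ is even
and $\Delta<s$, this is Proposition~\ref{prop:moments} with $i=s$ and
$a=e\Delta$. In the other cases it follows from \eqref{eq:DG} and
\eqref{eq:Bi}.

Now let $l<s$. Since $t>e(B_s+\Delta)$, the same two formulas give
\begin{align*}
 \tfrac1e\,v\bigl(q^{l(l-1)}M_l(W)\bigr)
 &>l(l-1)+\Delta+n(s-l)-(m-l)\\
 &=s(s-1)+\Delta+(s-l)(n-s-l+1)-(m-l)\\
 &\geq s(s-1)+\Delta.
\end{align*}
So every term on the right of \eqref{eq:annihilator} has larger valuation than
the left side. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Take $\F'=\F_p$, so that $|\cC|=q^{t/e}$ with $t=\dim_{\F_p}\cC$. Order the
ranks decreasingly, and put $k_l=m-d_l/2$. Then $\bar d=2m-s+1-\Delta/s$. For
either parity of $n$, Theorem~\ref{thm:refined} gives
\[
 \frac te\leq B_s+\frac{m\Delta}s\leq B_s+\frac{n\Delta}{2s}
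 =\frac{n(n-\bar d+s)}2.
\]
This proves \eqref{eq:spectrum}.

For the last assertion, let $\cC$ be a nonzero additive $d$-code in which one
of the ranks $d,d+2,\ldots,2m$ does not occur. Apply Theorem~\ref{thm:refined}
to the remaining $s=m-d/2$ ranks. Then $k_l\leq l$, so $\Delta\leq2s$. For
either parity,
\[
 \frac te\leq B_s+2s+(m-s)\leq B_{s+1}-(m-s)=\frac{n(n-d+1)}2-\frac d2.
 \qedhere
\]
\end{proof}

\subsection{Subspaces attaining the exponent}

Fix $1\leq r\leq m-1$. For $0\leq t\leq eN$, let $\mu^*(t)$ be the least value
of $v(\nu_r(X))$ over all $\F'$-affine subspaces $X$ of dimension $t$. We have
proved that $\mu^*(t)\geq\mu(t)$.

\begin{lemma}\label{lem:lipschitz}
The function $\mu^*$ is nondecreasing, and $\mu^*(t+1)\leq\mu^*(t)+1$ for
$t\leq eN-2$.
\end{lemma}

\begin{proof}
An affine subspace of dimension $t+1$ is a disjoint union of affine subspaces
of dimension $t$. This proves the first assertion. Let $X$ have dimension $t$
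and codimension $\kappa\geq2$. The affine subspaces $X'\supset X$ of dimension
$t+1$ cover each point outside $X$ exactly once. Hence
\[
 \sum_{X'}\nu_r(X')-\nu_r(\Alt_n(\F))=(q_0+\cdots+q_0^{\kappa-1})\,\nu_r(X).
\]
By the first assertion, the left side has valuation at least $\mu^*(t+1)$. The
right side has valuation $v(\nu_r(X))+1$.
\end{proof}

\begin{proposition}\label{prop:corners}
Let $0\leq h\leq r$ and $i=m-r+h$. Then $\mu^*(eB_i)\leq eh(h+1)$. If $n$ is
even and $h<r$, then also $\mu^*(eB_i+em)\leq eh(h+1)+ei$.
\end{proposition}

\begin{proof}
Let $W$ be an $\F$-subspace with $\dim_\F W=B_i+\varepsilon$, where
$\varepsilon\in\{0,m\}$. Let $\sigma_u$ be the term with index $u$ in the sum
\eqref{eq:inversion} for $\nu_r(W)$. For $u>h$ we have
$v(\sigma_u)\geq e(h+1)(h+2)$. For $u<h$, formulas \eqref{eq:DG} and
\eqref{eq:Bi} give
\begin{align*}
 \tfrac1e\,v(\sigma_u)&\geq u(u+1)+n(h-u)-(r-u)+\varepsilon\\
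 &=h(h+1)+\varepsilon+(h-u)(n-h-u-1)-(r-u)\\
 &\geq h(h+1)+\varepsilon+(n-h-r-1)>h(h+1)+\varepsilon.
\end{align*}

Take $W=\cC_i$. By \eqref{eq:code-moments}, $v(\sigma_h)=eh(h+1)$, and all
other terms have larger valuation. This proves the first inequality.

Now let $n$ be even and $h<r$. If $i\geq2h+2$, then monotonicity and the first
inequality give
\[
 \mu^*(eB_i+em)\leq\mu^*(eB_{i+1})\leq e(h+1)(h+2)\leq eh(h+1)+ei.
\]
If $i<2h+2$, take $W=\cC_{m-i}^\perp$. This is an $\F$-subspace of dimension
$ni=B_i+m$. By \eqref{eq:macwilliams} and \eqref{eq:code-moments}, we have
$M_i(W)=q^i\gb mi$. So $v(\sigma_h)=eh(h+1)+ei$, and again all other terms have
larger valuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axkatz}(b)]
We first show that $\mu^*(t)=\mu(t)$. Let $t<eN$, and let $(h,b)$ attain the
minimum in \eqref{eq:mu}, with $b\in\{0,e\}$. This pair is not $(r,e)$, since
$(r,0)$ gives a smaller value. Put $t_0=e(B+hn)+bm$.
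Lemma~\ref{lem:lipschitz} and Proposition~\ref{prop:corners} give
\[
 \mu^*(t)\leq\mu^*(t_0)+(t-t_0)_+\leq\mu(t).
\]
For $t=eN$, the term of \eqref{eq:mu} with index $(h,b)$ is at least
\[
 eh(h+1)+e(n-1)(r-h)\geq er(r+1).
\]
Proposition~\ref{prop:corners} with $h=r$ gives $\mu^*(eN)\leq er(r+1)$. So
equality holds in this case too.

It remains to replace an affine subspace by a linear one. For $t=0$ take
$W=\{0\}$. Let $t\geq1$, so that $\mu(t)\leq(t-eB)_+<t$. Choose $X=A+W$ of
dimension $t$ with $v(\nu_r(X))=\mu(t)$, where $W$ is linear. If
$v(\nu_r(W))=\mu(t)$, we are done. Otherwise $A\notin W$, and \eqref{eq:coset}
shows that $W_1=W+\F'A$ satisfies $v(\nu_r(W_1))=\mu(t)$. Summing over the
linear hyperplanes $W'$ of $W_1$, we get
\[
 \sum_{W'}\nu_r(W')=\frac{q_0^t-1}{q_0-1}\,\nu_r(W_1)+q_0^t.
\]
The right side has valuation $\mu(t)$. By part (a), some $W'$ therefore has
$v(\nu_r(W'))=\mu(t)$.
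\end{proof}

\begin{remark}\label{rem:open}
The exponent $\mu(t)$ is optimal for $\F$-linear spaces in all cases, and for
additive groups whenever $q$ is prime or $n$ is odd. We have not proved
optimality when the minimum in \eqref{eq:mu} is attained only with $0<b<e$.
The bound \eqref{eq:spectrum} is attained when the ranks are
$d,d+2,\ldots,2m$, but we do not claim that it is sharp for other sets of
ranks. In particular, we do not know whether an additive code with $s$ nonzero
ranks, one of which is $2m$, always has at most $q^{B_s}$ elements. Our results
give no new bound for codes that are not additive.
\end{remark}

\end{document}
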